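\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\hypersetup{hidelinks}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}

\numberwithin{equation}{section}
\begin{document}

\title{On the convergence of $q$-real numbers: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In \cite{MO1,MO2}, S. Morier-Genoud and V. Ovsienko attached to every real number $x\ge1$ a power series $[x]_q$ with integer coefficients. P. Etingof proved in \cite{E} that this series defines a nonvanishing holomorphic function on an explicit region $D$ containing the disk $|q|<3-2\sqrt2$, and also on the disk $|q|<2-\sqrt3$. Convergence in the optimal disk $|q|<\frac{3-\sqrt5}{2}$ was later obtained in \cite{EO} by counting rooted trees.

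We prove all these statements by a single one-page argument. The convergents of $[x]_q$ are generated by two M\"obius maps, these maps have a common invariant disk, and so Montel's theorem applies. The argument gives a nonvanishing analytic continuation of $[x]_q$ to a larger, drop-shaped region, which was proposed in \cite{E} as a candidate.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $x\ge1$ be a real number. There is exactly one infinite sequence of integers $c_j\ge2$ with
\[
x=[[c_1,c_2,\ldots]]:=c_1-\frac{1}{c_2-\frac{1}{c_3-\cdots}}.
\]
Put $[n]_q:=1+q+\cdots+q^{n-1}$. Following S. Morier-Genoud and V. Ovsienko (\cite{MO1,MO2}), consider the rational functions
\[
[x]_{N,q}:=[c_1]_q-\cfrac{q^{c_1-1}}{[c_2]_q-\cfrac{q^{c_2-1}}{\ddots-\cfrac{q^{c_{N-1}-1}}{[c_N]_q}}},\qquad N\ge1,
\]
which we call the \emph{convergents}. Each of their Taylor coefficients at $q=0$ stabilizes as $N\to\infty$. The resulting formal series $[x]_q\in1+q\Z[[q]]$ is the \emph{$q$-real number} attached to $x$.

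It was conjectured in \cite{LMOV} that $[x]_q$ always converges for $|q|<R_*:=\frac{3-\sqrt5}{2}$. This constant cannot be increased, since it is the radius of convergence for the golden ratio. For rational $x$, the radius $3-2\sqrt2$ was obtained in \cite{LMOV}, and the radius $R_*$ in \cite{EGMS}.

The first result for all real $x$ is due to P. Etingof. Throughout the paper we write
\[
q=re^{i\theta},\qquad 0\le\theta<2\pi,\qquad s:=\sin\tfrac\theta2\in[0,1].
\]
Let $D$ be the region enclosed by the curve $r=1+2s-2\sqrt{s(1+s)}$. This value of $r$ is the smaller root of $(1-r)^2=4sr$, so
\[
D=\{q:\ r<1,\ (1-r)^2>4sr\}.
\]
By \cite[Theorem 1.1]{E}, the series $[x]_q$ converges for $|q|<3-2\sqrt2$ and extends to a holomorphic function without zeros on $D$. The proof bounds the numerators of the convergents from below and then estimates the tail of an expansion of $1/[x]_q$. A second argument, based on the Kleinian group results of \cite{EGMS}, gives convergence and nonvanishing for $|q|<2-\sqrt3$ (\cite[Theorem 1.2]{E}). Two further arguments treat the interval $(-R_*,1)$ (\cite[Subsections 4.6, 4.7]{E}).

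Subsequently Etingof and Ovsienko (\cite{EO}) reached the radius $R_*$ for all $x$. They interpreted the coefficients of $[x]_q$ as signed counts of rooted trees, and embedded these trees into a class attached to the golden ratio. In another direction, A. Elzenaar (\cite{El}) used quasiconformal deformation theory to describe the complex values of $q$-real numbers as limit sets of quasi-Fuchsian groups.

The purpose of this paper is to give one short proof of the above convergence and continuation theorems. Namely, consider the region
\begin{equation}\label{region}
\cD:=\Big\{q:\ r<1,\ (1-r)^2>\frac{4s^2}{1+3s^2}\,r\Big\}.
\end{equation}
We have $\frac{4s^2}{1+3s^2}\le\min(4s,1)$, and $(1-r)^2>r$ for $r<R_*$. Hence $\cD$ contains both $D$ and the disk $|q|<R_*$. It is open, and it is star-shaped about $0$ because $(1-r)^2/r$ decreases on $(0,1)$.

\begin{theorem}\label{main}
Let $x\ge1$.

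(i) The series $[x]_q$ converges for $|q|<R_*$, and $|[x]_q-1|\le|q|^{1/2}$ in this disk.

(ii) Its sum extends to a nonvanishing holomorphic function on $\cD$. The convergents $[x]_{N,q}$ tend to this function uniformly on compact subsets of $\cD$.
\end{theorem}

Since $D\subset\cD$ and $3-2\sqrt2<2-\sqrt3<R_*$, we get

\begin{corollary}[{\cite[Theorems 1.1, 1.2]{E}}]
For every $x\ge1$, the series $[x]_q$ converges and has no zeros in the disk $|q|<2-\sqrt3$, in particular in the disk $|q|<3-2\sqrt2$. Its sum extends from the latter disk to a nonvanishing holomorphic function on $D$.
\end{corollary}

The proof of Theorem \ref{main} involves no estimate of the rate of convergence. The convergents already converge formally, so it suffices to show that they are \emph{bounded}. They are obtained from $1$ by repeatedly applying the maps
\begin{equation}\label{maps}
T(z):=1+qz,\qquad F(z):=1+q\,\frac{z-1}{z}.
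\end{equation}
Now, the condition $r<R_*$ means that $r+\sqrt r<1$. In this case $|z-1|\le\sqrt r$ implies
\[
|T(z)-1|\le r(1+\sqrt r)\le\sqrt r,\qquad
|F(z)-1|\le\frac{r\sqrt r}{1-\sqrt r}\le\sqrt r.
\]
Thus all convergents stay in the disk $|z-1|\le\sqrt r$, and Cauchy's inequalities for their Taylor coefficients already give the radius $R_*$. To cover all of $\cD$, we only have to let the center of this disk move.

The ingredients have the following origins. The maps \eqref{maps} are taken from \cite[Subsection 4.7]{E}, where they are shown to preserve a real interval for $-R_*<q<0$. Combining an invariant region with a normal family argument is a classical method for continued fractions, going back to Stieltjes and Vitali (see \cite{W}). The use of a disk which an involution exchanges with its exterior comes from Klein's ping-pong argument, and such arguments were applied to the $q$-deformed modular group in \cite{EGMS}. Finally, it is noted in \cite{EO}, as a consequence of the coefficient bounds proved there, that the functions $[x]_q$ with $1<x<2$ form a normal family on $|q|<R_*$. Here normality is established first. No result of these papers is used in our proof.

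Section 2 collects two standard facts, and Section 3 contains the proof of Theorem \ref{main}. Section 4 is not needed for that proof. It shows that the expansion of $1/[x]_q$ from \cite{E} converges absolutely on $\cD$, and identifies $\cD$ with the region proposed in \cite{E}.

\section{Preliminaries}

\subsection{The convergents}
Let $\cF$ be the set of rational functions of $q$ obtained from the constant $1$ by finitely many applications of $T$ and $F$. Both maps preserve $1+q\Z[[q]]$, so every $f\in\cF$ is regular at $0$ and $f(0)=1$. Since $T^k(z)=[k]_q+q^kz$, for $c\ge2$ we have
\[
[c]_q=T^{c-1}(1),\qquad [c]_q-\frac{q^{c-1}}{z}=T^{c-2}F(z).
\]
Therefore
\begin{equation}\label{word}
[x]_{N,q}=(T^{c_1-2}F)\cdots(T^{c_{N-1}-2}F)\,T^{c_N-1}(1)\in\cF.
\end{equation}

This formula also explains why the coefficients stabilize. For $f,g\in1+q\Z[[q]]$ we have $T(f)-T(g)=q(f-g)$ and $F(f)-F(g)=q(f-g)/(fg)$. The words \eqref{word} for $N$ and $N+1$ begin with the same $C_N-1$ letters, where $C_N:=\sum_{j=1}^N(c_j-1)\ge N$. Hence
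\begin{equation}\label{adic}
[x]_{N+1,q}\equiv[x]_{N,q}\pmod{q^{C_N}}.
\end{equation}

\subsection{Formal and analytic convergence}
Let $U\subset\C$ be a connected open set containing $0$. We use two textbook theorems (\cite[Chapter 5]{A}). By Montel's theorem, a locally uniformly bounded sequence of holomorphic functions on $U$ has a locally uniformly convergent subsequence. By Hurwitz's theorem, a locally uniform limit of nonvanishing holomorphic functions on $U$ is nonvanishing or identically zero. They yield the following form of Vitali's theorem.

\begin{lemma}\label{vitali}
Let $(f_N)$ be a locally uniformly bounded sequence of nonvanishing holomorphic functions on $U$. Suppose that their Taylor series at $0$ converge coefficientwise to a formal series $f$ with constant term $1$. Then $(f_N)$ converges locally uniformly on $U$ to a nonvanishing holomorphic function with Taylor series $f$.
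\end{lemma}

\begin{proof}
By Montel's theorem, every subsequence has a further subsequence which converges locally uniformly. All limits obtained in this way have Taylor series $f$, so they coincide on $U$. Hence the whole sequence converges. The limit equals $1$ at $0$, so it has no zeros by Hurwitz's theorem.
\end{proof}

\section{The function $[x]_q$ for $q\in\cD$}

\subsection{An invariant disk}
For $t\in\R$, let
\[
K_t:=\{v\in\C:\ |v-t|<\sqrt{1+t^2}\}.
\]
This is the open disk with center $t$ whose boundary passes through $\pm i$. It contains $0$.

\begin{lemma}\label{disk}
Let $p\in\C$, $q=p^2$, $r=|q|$, and suppose that $t\in\R$ satisfies
\begin{equation}\label{cond}
|p-(1-q)t|<(1-r)\sqrt{1+t^2}.
\end{equation}
Then every $f\in\cF$ is regular and nonzero at $q$, and $f(q)\in1+pK_t$.
\end{lemma}

\begin{proof}
Since $f(0)=1$, we may assume that $p\ne0$. In the coordinate $v$ given by $z=1+pv$, the maps $T$ and $F$ become
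\[
A(v)=p+qv,\qquad B(v)=\frac{qv}{1+pv}.
\]
Note that $B=SA^{-1}S$, where $S(v):=-1/v$.

We have $|A(v)-t|\le r|v-t|+|p-(1-q)t|$, so \eqref{cond} gives $A(\overline{K_t})\subset K_t$. Consequently $A^{-1}$ maps the exterior $\C\mathbb P^1\setminus\overline{K_t}$ into itself. The involution $S$ exchanges $K_t$ with this exterior. Indeed, $K_t$ is defined by $h(v):=|v|^2-2t\operatorname{Re}v-1<0$, and $h(-1/v)=-h(v)/|v|^2$. It follows that $B(K_t)\subset K_t$. In particular, the pole $-1/p$ of $B$ is not in $K_t$.

Thus the disk $1+pK_t$ contains $1$, does not contain $0$, and is mapped into itself by $T$ and $F$. The lemma follows by induction on the number of maps used to obtain $f$.
\end{proof}

\begin{lemma}\label{exist}
Let $q\in\cD$ and $p=\sqrt r\,e^{i\theta/2}$. Then \eqref{cond} holds for some $t\in\R$. If $r<R_*$, it holds for $t=0$.
\end{lemma}

\begin{proof}
For $t=0$ the condition reads $\sqrt r<1-r$, which is true for $r<R_*$. So we may assume that $r>0$. Since $\overline p(1-q)=\overline p-rp$ and $|1-q|^2=(1-r)^2+4rs^2$, squaring turns \eqref{cond} into
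\[
4rs^2\,t^2-2\sqrt r\,(1-r)\cos\tfrac\theta2\;t+r-(1-r)^2<0.
\]
The discriminant of the left hand side, as a polynomial in $t$, is
\[
4r\big((1-r)^2(1+3s^2)-4rs^2\big).
\]
It is positive by \eqref{region}. So the polynomial has a simple real root (also for $s=0$, when it is linear), and hence takes a negative value.
\end{proof}

\subsection{Proof of Theorem \ref{main}}
Let $q_0\in\cD$. By Lemma \ref{exist}, condition \eqref{cond} holds for a square root $p_0$ of $q_0$ and some $t$. Being a strict inequality, it holds with the same $t$ for all $p$ near $p_0$, and the squares of these $p$ fill a neighborhood of $q_0$. By Lemma \ref{disk}, in this neighborhood every $f\in\cF$ is holomorphic, has no zeros, and satisfies
\begin{equation}\label{bound}
|f(q)-1|\le\big(|t|+\sqrt{1+t^2}\big)\,|q|^{1/2}.
\end{equation}

So by \eqref{word}, Lemma \ref{vitali} applies to the convergents $[x]_{N,q}$ on $U=\cD$. They converge locally uniformly to a nonvanishing holomorphic function on $\cD$ with Taylor series $[x]_q$. Since $\cD$ contains the disk $|q|<R_*$, this series converges there. In this disk \eqref{bound} holds with $t=0$, which in the limit gives $|[x]_q-1|\le|q|^{1/2}$. \qed

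\begin{remark}
By Theorem \ref{main}(i) and Cauchy's inequalities, the coefficient of $q^n$ in $[x]_q$ has absolute value at most $R_*^{1/2-n}$ for $n\ge1$. For $1<x<2$, the coefficientwise comparison with the golden ratio in \cite[Theorem 1.2]{EO} is sharper, and we do not reprove it.
\end{remark}

\section{The expansion of $1/[x]_q$ and the shape of $\cD$}

\subsection{Absolute convergence of the expansion}
The series of rational functions studied in \cite{E} is, term by term, the telescoping series
\begin{equation}\label{series}
\frac1{[x]_q}=\frac1{[x]_{1,q}}+\sum_{N\ge1}g_N(q),\qquad
g_N(q):=\frac1{[x]_{N+1,q}}-\frac1{[x]_{N,q}}.
\end{equation}
Its geometric convergence also follows from boundedness.

\begin{proposition}\label{rate}
For every compact set $E\subset\cD$ there are $M>0$ and $0<\lambda<1$ such that $|g_N|\le M\lambda^{C_N}$ on $E$ for all $x\ge1$ and $N\ge1$. In particular, \eqref{series} converges absolutely and uniformly on $E$.
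\end{proposition}

\begin{proof}
The functions $1/f$, $f\in\cF$, are locally uniformly bounded on $\cD$. Near $0$ this follows from \eqref{bound} with $t=0$. Elsewhere it follows from \eqref{bound} applied to $F(f)$, since $1/f=(1+q-F(f))/q$.

The region $\cD$ is bounded and star-shaped, so there is a conformal map $\phi$ of $\cD$ onto the unit disk with $\phi(0)=0$. Choose $\lambda,\sigma\in(0,1)$ with $|\phi|\le\lambda\sigma$ on $E$. On the compact set $\{|\phi|\le\sigma\}$ we have $|g_N|\le M$, where $M$ is independent of $x$ and $N$. By \eqref{adic}, the function $g_N/\phi^{C_N}$ is holomorphic on $\cD$, so the maximum principle bounds it by $M\sigma^{-C_N}$ on this set. Hence $|g_N|\le M\lambda^{C_N}$ on $E$.
\end{proof}

The region $\cD$ is a neighborhood of the interval $(-R_*,1)$. On this interval $[x]_q$ is real, has no zeros, and equals $1$ at $0$, so it is positive. Thus we also recover the convergence, positivity and analyticity theorems of \cite[Subsections 4.6, 4.7]{E}. On the smaller region $D$, the estimates of \cite[Theorem 4.1]{E} have the advantage that their constants are explicit.

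\subsection{Another description of $\cD$}
The final remark of \cite[Subsection 4.7]{E} asks to which domains all $q$-real numbers can be continued. Motivated by \cite[Corollary 6.5]{EGMS}, it proposes the region around $0$ defined by the inequality below. The next proposition shows that this is the region of Theorem \ref{main}. We make no claim that it is maximal.

\begin{proposition}
Let $\sqrt{1-q+q^2}$ denote the branch on $|q|<1$ which equals $1$ at $0$. Then
\[
\cD=\Big\{q:\ |q|<1,\ \big|1+q+\sqrt{1-q+q^2}\big|>3\sqrt{|q|}\Big\}.
\]
\end{proposition}

\begin{proof}
Both sets contain $0$. For $q=p^2$ with $0<|p|<1$, put
\[
\tau:=p+p^{-1},\qquad w:=p^{-1}\big(1+q+\sqrt{1-q+q^2}\big),
\]
so that $\tau=\frac12(w+3/w)$. Since $\tau\notin[-2,2]$, we have $|w|\ne\sqrt3$. As $w\to\infty$ for $p\to0$, connectedness gives $|w|>\sqrt3$. The map $w\mapsto\frac12(w+3/w)$ is injective on $|w|>\sqrt3$, and sends the set $|w|>3$ onto the exterior of the ellipse with semiaxes $2$ and $1$. Thus $|w|>3$ if and only if
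\[
(\operatorname{Re}\tau)^2+4(\operatorname{Im}\tau)^2>4.
\]
With $d:=(1-r)^2/r$ we have $(\operatorname{Re}\tau)^2=(d+4)(1-s^2)$ and $(\operatorname{Im}\tau)^2=ds^2$. So the last inequality reads $d(1+3s^2)>4s^2$, which is the condition in \eqref{region}.
\end{proof}

\begin{remark}
For $x<1$ one defines $[x]_q:=q^{-n}([x+n]_q-[n]_q)$, where $n$ is an integer with $x+n\ge1$. Hence for every $x\in\R$ the Laurent series $[x]_q$ extends holomorphically to $\cD\setminus\{0\}$, with at most a pole at $0$.
\end{remark}

\end{document}
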